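\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}

\title{Dimension-free percolation bounds\\ for sub-Poisson point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B{\l}aszczyszyn and Yogeshwaran showed that a stationary point process with
smaller factorial moment measures and void probabilities than a Poisson process
has a non-degenerate critical radius $r_c$ for continuum percolation. In terms of
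the critical mean degree $t_c=\lambda\kappa_d(2r_c)^d$, the known bounds are
$1\le t_c\le e^{O(d)}$. We prove that $t_c$ is bounded by an absolute constant,
and that for $d\ge3$ the assumption on void probabilities can be dropped. The
same authors conjectured that a process which is $dcx$ smaller than a Poisson
process has a smaller critical radius. We disprove this in every dimension
$d\ge2$. We also exhibit a negatively associated process with $t_c\ge1+1/e$,
whereas the Poisson value tends to $1$ as $d\to\infty$. Consequently, the largest
critical radius of a sub-Poisson process is $1+\Theta(1/d)$ times the Poisson one.
\end{abstract}

\section{Introduction}

\paragraph{Heuristic}
Join two points of a point process $\Phi$ in $\mR^d$ when their distance is at
most $2r$, and let $r_c(\Phi)$ be the threshold in $r$ for the appearance of an
infinite component. One expects evenly spread points to connect more easily than
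clustered ones. B{\l}aszczyszyn and Yogeshwaran \cite{BY11} studied this
expectation by comparing $\Phi$ with the Poisson process $\Phi_\lambda$ of the same
intensity $\lambda$. They call $\Phi$ \emph{sub-Poisson} if it is smaller than
$\Phi_\lambda$ in the directionally convex ($dcx$) order, and \emph{weakly
sub-Poisson} if it has smaller factorial moment measures and smaller void
probabilities.

\paragraph{Known bounds}
Let $\kappa_d$ be the volume of the unit ball. We measure the threshold by
\[
t_c(\Phi):=\lambda\kappa_d\,(2r_c(\Phi))^d,
\]
the mean degree of a Poisson graph of intensity $\lambda$ at radius $r_c(\Phi)$.
The phase transition theorem of \cite[Corollary~5.7]{BY11}, with the lower bound as
improved in \cite{BY14}, says that every stationary weakly sub-Poisson process
satisfies
\begin{equation}\label{e.known}
1\le t_c(\Phi)\le \kappa_d(2\sqrt d)^d\log(3^d-2)=(8\pi e+o(1))^{d/2}.
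\end{equation}
The lower bound comes from the moment measures and the upper bound from the void
probabilities. The lower bound is asymptotically sharp, because
$t_c(\Phi_\lambda)\to1$ as $d\to\infty$ \cite{Penrose}.

\paragraph{Conjecture}
The critical radius is not monotone in the $dcx$ order, as a Cox process
constructed in \cite{BY11} shows. That example lies above the Poisson process, and
\cite[Section~7]{BY11} proposes the conjecture that $r_c(\Phi)\le r_c(\Phi_\lambda)$
for every homogeneous sub-Poisson $\Phi$.

\paragraph{Dimension-free bounds}
We replace the right side of \eqref{e.known} by an absolute constant. So the
conjecture is true up to a universal factor in the intensity. For $d\ge3$ we use
only the moment measures, and no mixing or stationarity.

At bounded mean degree in high dimension, a cell of diameter $2r$ is empty with
probability close to one, so the usual discretization is of no use. Our hypothesis
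does not permit sprinkling either. We show instead that a large box is very unlikely
to split into two large parts with no edge between them. The main step is a
geometric lemma, proved by a descent through scales. It finds a piece of the interface
between the two parts that is \emph{thick}: a random walk started there
stays for a few steps in a set of comparable volume. On that set a first moment
bound excludes the split.

\paragraph{Counterexamples}
The conjecture itself is false. Discouraging two given points from occurring
together lowers a process in the $dcx$ order. If this is done only to pairs that
would form a bridge, it also hinders percolation, which gives a counterexample in
every dimension. In high dimension a simple pairwise repulsion raises $t_c$ by a
constant factor.

\paragraph{Related work}
The results of \cite{BY11} were developed in \cite{BY13,BY14} and surveyed in
\cite{BY15}. We know of no earlier improvement of the upper bound in
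\eqref{e.known}, and of no earlier answer to the conjecture. Several tools are
borrowed. The weights of Section~\ref{ss.weights} are a continuum form of
Talagrand's weakly small classes \cite{Tal}. The greedy selection in
Section~\ref{ss.giant} is the container method of Kleitman and Winston \cite{KW}
and Sapozhenko \cite{Sap}, and Lemma~\ref{l.net} is Maurey's sampling argument
\cite{Pis}. The condition $d\ge3$ arises from comparing volume fluctuations with
surface area, as in Imry and Ma \cite{IM}. The process of Section~\ref{ss.NA} was
constructed by Ambartzumian and Sukiasian \cite{AS}; see also \cite{KLS,Fro}, and
\cite{HT} for its hard-core version. What we add are its ordering and percolation
properties. The strict inequality in Section~\ref{ss.all} uses the method of
Aizenman and Grimmett \cite{AG}; see \cite{FPR} for its use in the continuum.

\paragraph{Summary of results}
\begin{itemize}
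\item \emph{There is an absolute constant $C$ with $1\le t_c\le C$ for all
stationary weakly sub-Poisson processes in all dimensions $d\ge2$. For $d\ge3$ the
moment condition alone suffices} (Theorem~\ref{t.main}).
\item \emph{In every dimension $d\ge2$, some stationary sub-Poisson process has a
strictly larger critical radius than the Poisson process} (Theorem~\ref{t.all}).
\item \emph{Some stationary, negatively associated, sub-Poisson process has
$t_c\ge1+1/e$} (Proposition~\ref{p.NA}).
\item \emph{The supremum of $r_c(\Phi)/r_c(\Phi_\lambda)$ over stationary
sub-Poisson processes is $1+\Theta(1/d)$} (Corollary~\ref{c.final}).
\end{itemize}

\paragraph{Paper organization}
Section~\ref{s.notation} fixes notation. Section~\ref{s.renorm} derives a phase
transition from the moment condition, and Section~\ref{s.main} makes the bound
independent of the dimension. The counterexamples are in Section~\ref{s.examples}.
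Three auxiliary lemmas are proved in the Appendix.

\section{Notions and notation}\label{s.notation}

\subsection{Point processes and orders}
All point processes (pp) are simple and are identified with their supports. A pp
has \emph{intensity} $\lambda\in(0,\infty)$ if its mean measure is $\lambda$ times
Lebesgue measure. We write $|E|$ for the volume of $E$, $B_x(\rho)$ for the closed
ball of centre $x$ and radius $\rho$, $B=B_O(1)$ for the unit ball at the origin,
and $E^{(\rho)}=E+B_O(\rho)$.

A pp $\Phi$ of intensity $\lambda$ is \emph{$\alpha$-weakly sub-Poisson} if
$\sE\prod_{i=1}^k\Phi(E_i)\le\prod_{i=1}^k\lambda|E_i|$ for all $k$ and all disjoint
bounded Borel sets $E_i$. Equivalently, its $k$th factorial moment measure is at
most $\lambda^k$ times Lebesgue measure, for all $k$. In particular
\begin{equation}\label{e.var}
\operatorname{Var}\Phi(E)\le\lambda|E|.
\end{equation}
It is \emph{weakly sub-Poisson} if also $\sP(\Phi(E)=0)\le e^{-\lambda|E|}$ for all
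Borel $E$.

A function $f$ on $\mR^k$ is $dcx$ if all its second differences in the positive
coordinate directions, pure and mixed, are non-negative. The pp $\Phi$ is
\emph{sub-Poisson} if $\sE F(\Phi)\le\sE F(\Phi_\lambda)$ for all functionals
$F(\omega)=f(\omega(E_1),\dots,\omega(E_k))$ with $f$ $dcx$ and $E_i$ bounded.
It is enough to consider $f$ of at most linear growth
\cite[Theorem~3.12.7]{MS}. Writing $D_uF(\omega)=F(\omega+u)-F(\omega)$, every such
functional satisfies $D_uD_vF\ge0$. Sub-Poisson pp are weakly sub-Poisson
\cite[Section~3]{BY11}.

A pp is \emph{negatively associated} if bounded increasing functionals of its
restrictions to two disjoint bounded Borel sets have non-positive covariance. Such
pp are weakly sub-Poisson, and so are determinantal pp with Hermitian, locally
trace-class kernels \cite{BY14}.

\subsection{Critical radius}
The \emph{critical radius} $r_c(\Phi)$ is the infimum of those $r$ for which the
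graph joining points at distance at most $2r$ has an infinite component with
positive probability. The number $t_c(\Phi)$ is invariant under dilations. Unless
stated otherwise we therefore take $2r=1$, and call two points \emph{neighbours}
if their distance is at most $1$.

For an $\alpha$-weakly sub-Poisson pp, the expected number of self-avoiding paths
of $k$ edges starting in a unit cube is at most $\lambda(\lambda\kappa_d)^k$. This
gives the known bound $t_c\ge1$.

We use two facts on Poisson pp in dimension $d\ge2$. There is a critical intensity
$\lambda_c\in(0,\infty)$, below which the component of an added point has finite
expected size \cite[Chapter~3]{MR}. Moreover
$t_c(\Phi_\lambda)=\lambda_c\kappa_d\to1$ as $d\to\infty$ \cite{Penrose}. For the
multivariate Mecke formula we refer to \cite{LP}.

\subsection{Weights of events}\label{ss.weights}
Fix $\lambda$. An event has \emph{weight at most $a$ on} a bounded set $Q$ if its
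indicator is bounded by a functional
\[
Z(\omega)=\sum_{F\subset\omega\cap Q}z(F),\qquad z\ge0,\qquad \sE Z(\Phi_\lambda)\le a .
\]
Since $\sE Z(\Phi)$ is a positive combination of integrals against factorial
moment measures, such an event has probability at most $a$ for every
$\alpha$-weakly sub-Poisson pp of intensity $\lambda$. Weights add under unions. They
multiply under intersections of events whose sets $Q$ are disjoint. This will take
the place of independence.

\begin{lem}\label{l.chernoff}
Let $U$ be a bounded Borel set, $n=\lambda|U|$ and $\delta,\beta\in(0,1]$. Consider
the inequality
\begin{equation}\label{e.dev}
\sum_{X\in\omega\cap U}h(X)\ge\lambda\int_Uh+\delta n .
\end{equation}
\begin{enumerate}
\item For a fixed $h:U\to[0,1]$, the event \eqref{e.dev} has weight at most
$e^{-\delta^2n/4}$ on $U$.
\item Let $h_F:U\to[0,1]$ depend measurably on a finite set $F\subset U$. The event
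that \eqref{e.dev} holds with $h=h_F$ for some $F\subset\omega\cap U$,
$\#F\le\beta n$, has weight at most
$\exp\{n\beta(e+\log(1/\beta))-\delta^2n/4\}$ on $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s=\delta/2$ and
\[
Z(\omega)=\sum_{F\subset\omega\cap U,\ \#F\le\beta n}
e^{\#F-s\lambda\int h_F-s\delta n}\prod_{X\in(\omega\cap U)\setminus F}
\bigl(1+(e^{sh_F(X)}-1)\bigr).
\]
Expanding the products shows that $Z$ has the required form, and $Z\ge1$ on the
event in 2. The Mecke formula and $e^{sh}-1-sh\le s^2$ give
\[
\sE Z(\Phi_\lambda)\le e^{s^2n-s\delta n}\sum_{j\le\beta n}\frac{(en)^j}{j!}
\le e^{-\delta^2n/4}\beta^{-\beta n}e^{e\beta n}.
\]
For 1, keep only the term $F=\emptyset$.
\end{proof}

\section{Phase transition under the moment condition}\label{s.renorm}

The moment condition makes an excess of points exponentially unlikely, but for a
shortage it offers only \eqref{e.var}. The next lemma shows that this is enough
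in three dimensions. Let $d\ge3$ and $L>0$. For $z\in\mZ^3$ put
$Q_z=L(z,0,\dots,0)+[0,L)^d$, and let $N_0=\lambda L^d$.

\begin{lem}\label{l.renorm}
There is an absolute constant $M_*$ with the following property. Let $\Phi$ be
$\alpha$-weakly sub-Poisson of intensity $\lambda$, and let
$M_*\sqrt{N_0}\le\Delta_0\le N_0$. For each $z$, let $\cX_z$ be an event of weight at
most $1/M_*$ on $\bigcup_{\|z'-z\|_\infty\le1}Q_{z'}$. Call $z$ \emph{open} if
$\Phi(Q_z)\ge N_0-\Delta_0$ and $\cX_z$ does not occur. Then almost surely $\mZ^3$
contains an infinite nearest-neighbour path of open sites.
\end{lem}

\begin{proof}
Let $\ell=10^4$. Partition $\mZ^3$ into nested cubes of side $\ell^j$, called
$j$-blocks. The number of points of $\Phi$ in the cubes $Q_z$ of a $j$-block has mean
$N_j=\ell^{3j}N_0$. Put $\Delta_j=(2\ell^{3/2})^j\Delta_0\le N_j$. Call a $j$-block
\emph{poor} if it has fewer than $N_j-\Delta_j$ points, and \emph{rich} if it has at
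least $N_j+\ell^{-3}\Delta_j$. By \eqref{e.var}, it is poor with probability at most
$4^{-j}M_*^{-2}$. By Lemma~\ref{l.chernoff}, being rich has weight at most
$\exp(-4^{j-1}\ell^{-6}M_*^2)$.

A site $z$ is \emph{exceptional} if $\cX_z$ occurs. A $(j+1)$-block is exceptional if
it contains a rich $j$-block, or two exceptional $j$-blocks at sup-distance at least
$3$ in the grid of $j$-blocks. By induction, being exceptional has weight at most
$x_j$ on the cubes within sup-distance $1$ of the block, where
\[
x_0=1/M_*,\qquad x_{j+1}=\ell^3\exp(-4^{j-1}\ell^{-6}M_*^2)+\ell^6x_j^2 .
\]
For $M_*$ large this gives $x_j\le2^{-j-2}\ell^{-6}$ for all $j$.

Call a block \emph{good} if it is neither poor nor exceptional. The good $0$-blocks
are the open sites. A good $(j+1)$-block contains at most $27$ exceptional
$j$-blocks. If it contains $k$ poor ones, then, none being rich, it has at most
$N_{j+1}-k\Delta_j+\Delta_j$ points, whence $k\le2\ell^{3/2}+1$. So at most
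$m=2\ell^{3/2}+28<\ell^2/8$ of its $\ell^3$ sub-blocks fail to be good.

Take two independent uniform sub-blocks and join them by changing one coordinate at
a time. This path lies on three lines of the grid, each uniform among the $\ell^2$
lines of its direction. All three consist of good sub-blocks with probability at
least $1-3m/\ell^2$. Hence some connected set of good sub-blocks contains at least
this fraction of all sub-blocks. Call the largest component the \emph{core}. In each
direction it meets a fraction at least $1-3m/\ell^2$ of the lines, and so contains a
fraction at least $1-4m/\ell^2>1/2$ of them entirely. The cores of two adjacent good
$(j+1)$-blocks therefore contain adjacent sub-blocks.

By induction we can assign to each good $j$-block a cluster of open sites, with at
least $(\ell^3/2)^j$ sites in the block, so that adjacent good blocks receive the same
cluster. Indeed, a site receives its own cluster, and a $(j+1)$-block receives the
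common cluster of its core. By the Borel--Cantelli lemma, for all large $j$ every
sub-block of the $(j+1)$-block containing the origin is good. The clusters assigned to the
blocks containing the origin are thus eventually the same, and this cluster is
infinite.
\end{proof}

\begin{prop}\label{p.finite}
If $d\ge3$ and $\Phi$ is $\alpha$-weakly sub-Poisson of intensity $\lambda$, then
$t_c(\Phi)\le4M_*^2\kappa_d(d+3)^{d/2}$.
\end{prop}

\begin{proof}
Take $L=(d+3)^{-1/2}$, so that any two points in adjacent cubes are neighbours. If
$N_0\ge4M_*^2$, Lemma~\ref{l.renorm} applies with $\Delta_0=N_0/2$ and
$\cX_z=\emptyset$. The cubes of open sites are non-empty, so $\Phi$ percolates.
\end{proof}

\section{Dimension-free bounds on the critical radius}\label{s.main}

\begin{thm}\label{t.main}
There is an absolute constant $C$ with the following property. Let $\Phi$ be a pp of
intensity $\lambda$ on $\mR^d$. Suppose that $d\ge3$ and $\Phi$ is $\alpha$-weakly
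sub-Poisson, or that $d=2$ and $\Phi$ is stationary and weakly sub-Poisson. Then
\[
1\le\lambda\kappa_d\,(2r_c(\Phi))^d\le C .
\]
\end{thm}

By \eqref{e.known} and Proposition~\ref{p.finite}, only the upper bound for large $d$
remains to be proved. In this section $o(1)$ refers to $d\to\infty$, and a \emph{box} is a
product of $d$ intervals, each of length $d^3$ or $2d^3$.

\subsection{Averaging operators}
Let $P_\rho f(x)$ be the mean of $f$ over $B_x(\rho)$. For a finite measure $\mu$ put
$P_\rho\mu(x)=\mu(B_x(\rho))/|B_x(\rho)|$. Write $P=P_1$ and $T=P^3$. These operators
have symmetric kernels. We have
$|B_x(\rho)\setminus B_y(\rho)|\le\kappa_{d-1}\rho^{d-1}|x-y|$ and
$\kappa_{d-1}\le\sqrt d\,\kappa_d$, so
\begin{equation}\label{e.lip}
P_\rho f\text{ is $(\sqrt d/\rho)$-Lipschitz whenever }0\le f\le1 .
\end{equation}
By $(X_j)_{j\ge0}$ we denote the random walk whose steps are uniform on $B$.

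\subsection{Thick interfaces}
The following lemma is deterministic. Its point is that $M$ does not depend on $d$.

\begin{lem}\label{l.interface}
For every $\eps>0$ there is $M=M(\eps)\ge1$ such that the following holds for all large
$d$. Let $Q$ be a box, and let $f:\mR^d\to[0,1]$ be measurable, with mean over $Q$ in
$[\frac1{12},\frac{11}{12}]$. Then there are Borel sets $W\subset U_0\subset Q$ such that
\begin{enumerate}
\item[(i)] $W^{(7)}\subset Q$, and $\frac1{20}\le Pf\le\frac{19}{20}$ on $W$;
\item[(ii)] $|U_0|\le M|W|$ and $|W|\ge e^{-\sqrt d}|Q|$;
\item[(iii)] if $X_0$ is uniform on $W$, then $\sum_{j=0}^7\sP(X_j\notin U_0)\le\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
We first construct a slowly varying probability density with half of its mass on the
set where $Pf$ is intermediate. The sets $W$ and $U_0$ will be cut out by its level sets.

\emph{Step 1: scales.} Choose $K$ with $d\le2^K<2d$. Put $v_0=Pf$ and
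$v_k=P_{2^k}v_{k-1}$ for $1\le k\le K$. By \eqref{e.lip}, $v_k$ is
$2^{-k}\sqrt d$-Lipschitz. Let
\[
\xi_k=\frac1{200k^2},\qquad \gamma_k=\frac1{20}+2\sum_{i=1}^k\xi_i<\frac1{15},\qquad
I_k=[\gamma_k,1-\gamma_k].
\]
Let $Q'$ be the set of points at distance at least $6d$ from the complement of $Q$.
Removing a boundary layer of width $O(d)$ from $Q$ removes a fraction $O(1/d)$ of its
volume, and $v_K$ is the convolution of $f$ with a probability density supported in
$B_O(4d)$. Hence the mean $\bar v$ of $v_K$ over $Q'$ differs by $o(1)$ from the mean of
$f$ over $Q$, and $\bar v\in I_{K+1}$.

\emph{Step 2: descent.} For $k=K,K-1,\dots,0$ we construct a positive probability
density $w_k$ and a compact set $G_k$ with
\begin{equation}\label{e.wk}
\int_{G_k}w_k\ge\tfrac12,\qquad v_k(G_k)\subset I_k .
\end{equation}
At each stage we first find a positive probability density $u_k$, a compact set $H_k$
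and a number $\pi_k\in(0,1)$ with
\begin{equation}\label{e.uk}
\int_{H_k}u_k\ge\pi_k,\qquad \dist(v_k(x),I_{k+1})\le\xi_{k+1}\quad\text{for }x\in H_k .
\end{equation}

For $k=K$, let $u_K$ be proportional to $\exp(-\sqrt d\,\dist(\cdot,Q))$. The integral
of this function is at most $\prod_i(L_i+2)\le2|Q|$, where $L_i$ are the sides of $Q$.
So $u_K\le1/|Q|$ everywhere and $u_K\ge1/(2|Q|)$ on $Q$. Put
$H_K=\{x\in Q':|v_K(x)-\bar v|\le\xi_{K+1}\}$. Lemma~\ref{l.gap} gives
$|H_K|\ge|Q'|\,\xi_{K+1}^3/(24d^6)$, so \eqref{e.uk} holds with $\pi_K=d^{-7}$.

For $k<K$, put $\rho=2^{k+1}$, $u_k=P_\rho w_{k+1}$ and
\[
H_k=\{y\in G_{k+1}^{(\rho)}:\dist(v_k(y),I_{k+1})\le\xi_{k+1}\}.
\]
If $x\in G_{k+1}$, the mean of $v_k$ over $B_x(\rho)$ is $v_{k+1}(x)\in I_{k+1}$.
Lemma~\ref{l.gap}, with $a\sigma=2$, gives $P_\rho\1_{H_k}(x)\ge\xi_{k+1}^3/24$. So
\eqref{e.uk} holds with $\pi_k=\xi_{k+1}^3/48$.

Given \eqref{e.uk}, put $s_k=2^k\xi_{k+1}/\sqrt d$ and $G_k=H_k^{(s_k)}$. Let $w_k$ be
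proportional to
\[
u_k(x)\,\pi_k^{\min\{1,\ \dist(x,H_k)/s_k\}} .
\]
This function has integral at least $\pi_k$ over $G_k$ and at most $\pi_k$ over the
complement. Also $v_k$ varies by at most $\xi_{k+1}$ over distance $s_k$. This proves
\eqref{e.wk}.

Put $w=w_0$ and $G=G_0$. Summing the radii gives $G\subset(Q')^{(5d)}$, so
$G^{(7)}\subset Q$. Averaging increases neither the supremum of a density nor the
Lipschitz constant of its logarithm. Therefore
\[
\sup w\le|Q|^{-1}\prod_{k=0}^K\pi_k^{-1}=e^{O(\log^2d)}|Q|^{-1},
\]
and $\log w$ has Lipschitz constant at most
\[
\sqrt d\,\Bigl(1+\sum_{k=0}^K\frac{\log(1/\pi_k)}{2^k\xi_{k+1}}\Bigr)\le b\sqrt d .
\]
Here $b$ is absolute: the terms with $k<K$ belong to a fixed convergent series, and the
last term is $O(d^{-1}\log^3d)$.

\emph{Step 3: the density changes little along the walk.} Let $X_0$ have density $w$,
and put $Y_j=\log w(X_0)-\log w(X_j)$. The continuous function
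\[
\varphi(z)=\int w(x)\bigl(\log w(x)-\log w(x+z)\bigr)\,dx
\]
vanishes at the origin. Its distributional Laplacian is
$\int\nabla w(x)\cdot\nabla\log w(x+z)\,dx\le b^2d$. Thus $\varphi(z)-b^2|z|^2/2$ is
superharmonic. Since $X_j-X_0$ is rotation invariant with second moment at most $j$,
we get $\sE Y_j\le b^2j/2$. Moreover $\sE e^{-Y_j}=1$, so $\sE(Y_j)_-\le1$. Hence
$\sE(Y_j)_+\le1+4b^2$ for $j\le7$. By Markov's inequality there is $M'\ge1$, depending
only on $\eps$, with
\[
\sum_{j=0}^7\sP(Y_j>\log M')\le\eps/8 .
\]

\emph{Step 4: choice of a level.} For $\theta>0$ put
\[
W_\theta=G\cap\{w>\theta\},\qquad U_\theta=Q\cap\{w>\theta/M'\},\qquad
e_\theta=\sum_{j=0}^7\int_{W_\theta}P^j\1_{U_\theta^c}.
\]
Integrating in $\theta$ gives $\int|W_\theta|\,d\theta\ge1/2$ and
$\int|U_\theta|\,d\theta\le M'$. As $G^{(7)}\subset Q$, it also gives
\[
\int e_\theta\,d\theta\le\sum_{j=0}^7\sE\bigl(1-M'e^{-Y_j}\bigr)_+\le\eps/8 .
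\]
So some $\theta\in(0,\sup w)$ satisfies
\[
|W_\theta|\ge\frac{|U_\theta|}{8M'}+\frac{e_\theta}\eps+\frac1{8\sup w}.
\]
Take $W=W_\theta$, $U_0=U_\theta$ and $M=8M'$.
\end{proof}

\subsection{The giant component in a box}\label{ss.giant}
Put $\eta=e^{-d/200}$.

\begin{prop}\label{p.giant}
There is an absolute constant $t_0$ such that the following holds for all large $d$. Let
$\lambda=t_0/\kappa_d$, let $Q$ be a box and put $N=\lambda|Q|$. There is an event $\cX_Q$,
of weight at most $e^{-\eta^2N/8}$ on $Q$, such that if $\omega\notin\cX_Q$ and
$\omega(Q)\ge(1-\eta)N$, then $\omega(Q)\le(1+\eta)N$ and the graph on $\omega\cap Q$ has a
component with more than $4N/5$ points.
\end{prop}

\begin{proof}
Let $\eps=1/160$, let $M=M(\eps)$ be as in Lemma~\ref{l.interface}, and put
$\delta=1/(4000M)$. Choose $t_0$ so large that $\beta=1/(\delta t_0)$ satisfies $\beta\le1$
and $\beta(e+\log(1/\beta))\le\delta^2/8$. Write
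$\mu=\lambda^{-1}\sum_{X\in\omega\cap Q}\delta_X$.

\emph{Step 1: the exceptional event.} By Lemma~\ref{l.net} there is a family $\cG$ of at
most $e^{\eta^3N}$ functions $Q\to[0,1]$ such that, for every Borel set $E$, some $g\in\cG$
satisfies $|g-T\1_E|\le\eta$ on $Q$. A \emph{window} is a set $U=\{x\in Q:g(x)\ge1/2\}$ with
$g\in\cG$. For a window $U$ and a finite set $F\subset U$, define
\[
V=U\cap(F+B),\qquad S=\{x\in U:P\1_{U\setminus V}(x)<\delta\}.
\]
Let $\cX_Q$ be the event that one of the following occurs.
\begin{enumerate}
\item[(a)] $\int h\,d\mu\ge\int_Qh+\eta|Q|$, where $h=1$, or $h\in\cG$, or
$h=\1_{Q\setminus U}$ for a window $U$.
\item[(b)] $\int h\,d\mu\ge\int_Qh+\delta|U|$, where $h=\1_U-g\1_E$ for some $g\in\cG$, some
window $U$ with $|U|\ge\sqrt\eta\,|Q|$, some $F\subset\omega\cap U$ with
$\#F\le\beta\lambda|U|$, and some $E\in\{V,\,U\setminus S,\,V\setminus S\}$.
\end{enumerate}
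By Lemma~\ref{l.chernoff}, its weight is at most
\[
3e^{\eta^3N}e^{-\eta^2N/4}+3e^{2\eta^3N}e^{-\delta^2\sqrt\eta\,N/8}\le e^{-\eta^2N/8}.
\]

\emph{Step 2: consequences.} Fix $\omega\notin\cX_Q$ with $\mu(Q)\ge(1-\eta)|Q|$. As (a)
fails, $\mu(Q)\le(1+\eta)|Q|$, and $\mu(U)\ge|U|-2\eta|Q|$ for every window $U$. Let $E'$ be a
Borel set and let $g\in\cG$ approximate $T\1_{E'}$. Then
\[
\int_{E'}T\mu=\int T\1_{E'}\,d\mu\le\int_Qg+3\eta|Q|\le|E'|+4\eta|Q| .
\]
For $U,F,E$ as in (b), and $h=\1_U-g\1_E$, we have likewise
\begin{align*}
\int_{E'}\bigl(T\1_E-T(\1_E\mu)\bigr)&\le\int_Eg-\int_Eg\,d\mu+3\eta|Q|\\
&=|U|-\mu(U)+\int h\,d\mu-\int_Qh+3\eta|Q|\ \le\ \delta|U|+5\eta|Q|.
\end{align*}
Since $E'$ is arbitrary, for large $d$ this gives
\begin{equation}\label{e.reg}
\int(T\mu-1)_+\le4\eta|Q|\le\delta|U|,\qquad
\int\bigl(T\1_E-T(\1_E\mu)\bigr)_+\le2\delta|U| .
\end{equation}

\emph{Step 3: a window on the interface.} Suppose that every component has at most $4N/5$
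points. Then some union $A$ of components has between $N/10$ and $4N/5$ points. (Take the
largest component if it has at least $N/10$ points, and otherwise add components one at
a time.) Put $f=\min\{1,T(\1_A\mu)\}$. We have
\[
\mu(A)-4\eta|Q|-|Q^{(3)}\setminus Q|\le\int_Qf\le\mu(A),
\]
so Lemma~\ref{l.interface} applies. It gives sets $W$ and $U_0$. From now on $X_0$ is uniform
on $W$.

Let $U$ be the window of a function $g\in\cG$ approximating $T\1_{U_0}$. On $U$ we have
$T\1_{U_0}\ge1/4$, so $|U|\le4|U_0|\le4M|W|$. On $Q\setminus U$ we have $T\1_{U_0}\le3/4$, so
$\sP(X_j\notin U)\le4\sP(X_{j+3}\notin U_0)$ for $j\le4$. Thus
\begin{equation}\label{e.stay}
\sP(X_j\notin U\text{ for some }0\le j\le4)\le4\eps .
\end{equation}
In particular $|U|\ge|W|/2\ge\sqrt\eta\,|Q|$.

\emph{Step 4: greedy selection.} Starting from $F=\emptyset$, inspect the points of
$A\cap U$ one at a time. Add a point to $F$ if this increases $|U\cap(F+B)|$ by at least
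$\delta\kappa_d$. At the end $\#F\le|U|/(\delta\kappa_d)=\beta\lambda|U|$, so \eqref{e.reg} applies to
the resulting sets $V$ and $S$. Moreover
\begin{equation}\label{e.sandwich}
\omega\cap V\subset A\cap U\subset S .
\end{equation}
The first inclusion holds because $A$ is a union of components, and the second by the
selection rule. Hence $\mu(V\setminus S)=0$, and \eqref{e.reg} gives
$|V\setminus S|\le2\delta|U|$.

\emph{Step 5: the walk does not cross.} Each $X_j$ has density at most $1/|W|$. By the
definition of $S$, we have $\int_SP\1_{U\setminus V}\le\delta|U|$. Let $\mathcal B$ be the event
that some $X_j$, $j\le4$, lies outside $U$ or in $V\setminus S$, or that one of the first four
steps joins $S$ to $U\setminus V$, in either direction. By \eqref{e.stay} and the symmetry of
$P$,
\[
\sP(\mathcal B)\le4\eps+(10+8)\,\delta|U|/|W| .
\]
Outside $\mathcal B$, for $j\le3$, we have the implications
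\[
X_j\in V\Rightarrow X_j\in S\Rightarrow X_{j+1}\in V,\qquad
X_j\notin V\Rightarrow X_{j+1}\notin S\Rightarrow X_{j+1}\notin V .
\]
So outside $\mathcal B$ we have $X_4\in V$ if $X_0\in V$, and $X_4\in U\setminus S$ otherwise.

By \eqref{e.sandwich}, $\1_V\mu\le\1_A\mu\le\mu-\1_{U\setminus S}\,\mu$. Together with
\eqref{e.reg} this yields
\[
1-f\le1-T\1_V+e_1,\qquad f\le1-T\1_{U\setminus S}+e_2,
\]
where $e_1,e_2\ge0$ and $\int(e_1+e_2)\le5\delta|U|$. Evaluate these inequalities at $X_1$, and
recall that $T\1_E(X_1)=\sP(X_4\in E\mid X_0,X_1)$. Using Lemma~\ref{l.interface}(i), we obtain
\begin{align*}
\frac1{20}\le\sE\bigl|Pf(X_0)-\1_V(X_0)\bigr|
&=\sE\bigl[(1-f(X_1))\1_V(X_0)\bigr]+\sE\bigl[f(X_1)\1_{V^c}(X_0)\bigr]\\
&\le\sP(\mathcal B)+5\delta\frac{|U|}{|W|}\le4\eps+92\,\delta M=0.048 .
\end{align*}
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $d$ be large, and dilate $\Phi$ so that $\lambda\kappa_d=t_0$. We show that it percolates.
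Apply Lemma~\ref{l.renorm} with $L=d^3$ and $\Delta_0=\eta N_0$, letting $\cX_z$ be the union of
the events $\cX_{Q_z\cup Q_{z'}}$ over the six sites $z'$ adjacent to $z$. Its hypotheses hold
because $\eta^2N_0\to\infty$.

If $z$ and $z'$ are adjacent open sites, Proposition~\ref{p.giant} gives a connected set of
points in $Q_z\cup Q_{z'}$ that misses at most $(1/5+\eta)2N_0<(1-\eta)N_0/2$ points of this
box. It therefore contains more than half of the points of each of the two cubes. Along an
infinite open path, consecutive sets of this kind intersect. Their union is infinite and
connected. Hence $t_c(\Phi)\le t_0$.
\end{proof}

\section{Sub-Poisson point processes with a large critical radius}\label{s.examples}

\subsection{A negatively associated example}\label{ss.NA}

\begin{prop}\label{p.NA}
For every $d\ge2$ there is a stationary, isotropic pp with finite range of dependence, which
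is sub-Poisson and negatively associated, and satisfies $t_c\ge1+1/e$.
\end{prop}

\begin{proof}
Let $\lambda\kappa_d=1+1/e$ and $g(x,y)=1-(e+1)^{-1}\1[\,|x-y|\le1\,]$. Then
$\lambda\int(1-g(x,y))\,dy=1/e$. By Lemma~\ref{l.exist} and consistency, there is a pp $\Phi$ with
joint intensities
\begin{equation}\label{e.product}
\rho^{(n)}(x_1,\dots,x_n)=\lambda^n\prod_{i<j}g(x_i,x_j).
\end{equation}
These determine its law. So $\Phi$ is stationary and isotropic, and its restrictions to sets
at distance greater than $1$ are independent.

Join points at distance at most $s<1$. Keeping in \eqref{e.product} only the factors of
consecutive points, we see that the expected number of self-avoiding paths of $k$ edges
starting in a unit cube is at most
\[
\lambda\Bigl(\lambda\kappa_ds^d\frac e{e+1}\Bigr)^k=\lambda s^{dk}\longrightarrow0 .
\]
Hence $2r_c\ge1$, that is, $t_c\ge1+1/e$.

For the ordering properties, fix a bounded set $\Lambda$. Let $g_s=g_0+s\dot g$, $0\le s\le1$, be
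symmetric functions on $\Lambda^2$ with $g\le g_s\le1$ and $g_1=g$. Let $\Phi_s$ be the pp on
$\Lambda$ given by Lemma~\ref{l.exist} for $g_s$. If $F$ grows at most linearly in the number of
points, M\"obius inversion gives the absolutely convergent series
\[
\sE F(\Phi_s)=\sum_{n\ge0}\frac1{n!}\int_{\Lambda^n}D_{x_1}\cdots D_{x_n}F(\emptyset)\,
\rho_s^{(n)}(x_1,\dots,x_n)\,dx .
\]
Let $\Phi_s^{x,y}$ be the independent thinning of $\Phi_s$ that retains a point $z$ with
probability $g_s(x,z)g_s(y,z)$. Differentiating term by term, and using the same series for
$\Phi_s^{x,y}$, we get
\begin{equation}\label{e.interp}
\frac d{ds}\sE F(\Phi_s)=\frac{\lambda^2}2\iint_{\Lambda^2}\dot g(x,y)\,
\sE\bigl[D_xD_yF(\Phi_s^{x,y})\bigr]\,dx\,dy .
\end{equation}

First take $g_0=1$. Then $\Phi_0$ is Poisson and $\dot g\le0$, so \eqref{e.interp} is non-positive
whenever $D_xD_yF\ge0$. Thus $\Phi$ is sub-Poisson.

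Next let $\Lambda=\Lambda_1\cup\Lambda_2$ be a disjoint union, and let $F=F_1F_2$ with $F_i$ a bounded
increasing functional of the restriction to $\Lambda_i$. Take $g_0=g$ on
$\Lambda_1^2\cup\Lambda_2^2$ and $g_0=1$ elsewhere. Then $\sE F(\Phi_0)=\sE F_1(\Phi)\,\sE F_2(\Phi)$.
The function $\dot g\le0$ vanishes unless $x$ and $y$ lie in different parts, and for
$x\in\Lambda_1$, $y\in\Lambda_2$ we have $D_xD_yF=(D_xF_1)(D_yF_2)\ge0$. So \eqref{e.interp} is again
non-positive, and $\Phi$ is negatively associated.
\end{proof}

\subsection{A counterexample in every dimension}\label{ss.all}

\begin{thm}\label{t.all}
For every $d\ge2$ there is a stationary, isotropic, sub-Poisson pp with finite range of
dependence whose critical radius is strictly larger than that of the Poisson pp of the same
intensity.
\end{thm}

\begin{proof}
Put $\lambda=2\lambda_c$. In this proof, constants depend only on $d$.

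\emph{Step 1: construction.} For $c\in\mR^d$, let $\chi_c(\omega,u,v)=2^{-\omega(B_c(3))}$ if
$u,v\in B_c(2)$ and each of $u,v$ has at most one neighbour in $\omega$. Otherwise let
$\chi_c(\omega,u,v)=0$. Define
\begin{align*}
\Psi_c(\omega)={}&\lambda^{-2}\sum_{u\ne v\in\omega}\chi_c(\omega-u-v,u,v)
-2\lambda^{-1}\sum_{u\in\omega}\int\chi_c(\omega-u,u,v)\,dv\\
&+\iint\chi_c(\omega,u,v)\,du\,dv ,
\end{align*}
where the first sum is over ordered pairs. This functional depends only on
$\omega\cap B_c(3)$, and it is bounded because $n^22^{-n}$ is. By the Mecke formula,
\begin{equation}\label{e.mecke}
\sE[\Psi_c(\Phi_\lambda)F(\Phi_\lambda)]
=\iint\sE\bigl[\chi_c(\Phi_\lambda,u,v)D_uD_vF(\Phi_\lambda)\bigr]\,du\,dv .
\end{equation}
In particular $\Psi_c$ has mean zero. For $0\le\eps\le\eps_0:=1/(2\sup|\Psi_c|)$, the function
$1-\eps\Psi_c$ is a probability density with values in $[1/2,3/2]$.

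Let $\Xi_0$ be a Poisson pp of unit intensity. Let $\Xi$ consist of its points with no other point
of $\Xi_0$ within distance $6$. The balls $B_c(3)$, $c\in\Xi$, are disjoint. Given $\Xi$, sample
$\Phi^\eps$ independently in these balls and in the rest of space, using the density
$1-\eps\Psi_c$ relative to $\Phi_\lambda$ in $B_c(3)$, and the law of $\Phi_\lambda$ in the rest. Retain each
point independently with probability $p$, and call the result $\Phi^{p,\eps}$. This pp is
stationary and isotropic, and has finite range of dependence.

For events involving $\Xi_0$ and the points in a bounded set $\Lambda'$, we may compute with
independent $\Xi_0$ and $\Phi_\lambda$ and the density $\cR=\prod_c(1-\eps\Psi_c)$. The product is over the
$c\in\Xi$ within distance $3$ of $\Lambda'$. Put $\cR_c=\cR/(1-\eps\Psi_c)$, which does not depend on the
points in $B_c(3)$. Let $F_p(\omega)$ be the expectation of $F$ at the thinning of $\omega$. By
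\eqref{e.mecke},
\begin{equation}\label{e.deps}
\partial_\eps\sE F(\Phi^{p,\eps})=-\sE\sum_c\cR_c\,\Psi_cF_p
=-\sE\sum_c\cR_c\iint\chi_c(\Phi_\lambda,u,v)D_uD_vF_p(\Phi_\lambda)\,du\,dv .
\end{equation}
If $D_uD_vF\ge0$, then $D_uD_vF_p\ge0$. So $\Phi^{p,\eps}$ is sub-Poisson of intensity $p\lambda$.

\emph{Step 2: pivotal points.} Fix $z\in\mR^d$ and a large ball $\Lambda$, and take
$\Lambda'=\Lambda^{(4)}$. Let $\mathcal A$ be the event that the retained points in $\Lambda$ contain a path
from $B$ to $B_z(1)$, and let $\tau=\tau(p,\eps)$ be its probability. Assume $p\in[1/4,3/4]$. No
constant below depends on $z$, $\Lambda$, $p$ or $\eps$.

Partition $\mR^d$ into congruent cubes $K$ of diameter $1$, and consider those meeting $\Lambda$. Call
a cube or a point \emph{remote} if its distance from $B\cup B_z(1)$ exceeds $2$. A retained point is
\emph{pivotal} if $\mathcal A$ holds but fails after its removal. Let $\mathrm{Piv}_K$ be the event that
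$K$ contains a pivotal point. A shortest path realizing $\mathcal A$ contains all pivotal points and
has no chords. So it has at most two points in $K$, and at most a constant number $n_0$ in
$K^{(3)}$. The number of non-remote cubes is bounded, and Russo's formula gives
\begin{equation}\label{e.dp}
\partial_p\tau\le C_1\tau+C_1\sum_{K\text{ remote}}\sP(\mathrm{Piv}_K).
\end{equation}

Let $\mathcal H_K$ be the following event for the unthinned configuration $\omega$, with its retention
marks. There are at most $n_0$ points in $K^{(3)}$, and there are neighbours $u\in\omega\cap K$ and
$v\in\omega$, each with at most one neighbour in $\omega-u-v$, such that $\mathcal A$ holds for $\omega$ and
fails for $\omega-u-v$. We claim that, for remote $K$,
\begin{equation}\label{e.local}
\sP(\mathrm{Piv}_K)\le C_2\,\sP(\mathcal H_K)\le C_3\,\sP(\mathcal H_K,\ \Xi\cap K\ne\emptyset).
\end{equation}
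Note that changing $\omega$ or $\Xi_0$ inside $K^{(6)}$ affects a bounded number of factors of $\cR$, and
so changes $\cR$ by a bounded factor.

On $\mathrm{Piv}_K$, choose a shortest path, a pivotal point $u\in K$, and its successor $v$ on the path.
Delete all points of $K^{(3)}$ that are not on the path. The resulting configuration lies in
$\mathcal H_K$. Hence
\[
\cR(\omega)\1_{\mathrm{Piv}_K}(\omega)\le C\sum_{\omega'\subset\omega\cap K^{(3)}}
\cR(\omega\setminus\omega')\1_{\mathcal H_K}(\omega\setminus\omega').
\]
By the Mecke formula, the sum has Poisson expectation $e^{\lambda|K^{(3)}|}\sP(\mathcal H_K)$. This is the
first inequality in \eqref{e.local}. For the second, resample $\Xi_0$ in $K^{(6)}$. With probability
$|K|e^{-|K^{(6)}|}$ it has exactly one point there and that point lies in $K$, in which case the point
belongs to $\Xi$.

\emph{Step 3: a differential inequality.} Apply \eqref{e.deps} with $F=\1_{\mathcal A}$. There are
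boundedly many non-remote centres $c$. By the first expression in \eqref{e.deps}, they contribute at
most $C\tau$ in absolute value. Suppose that $c$ is remote and $\chi_c(\omega,u,v)>0$. Added alone, $u$ can
be neither an endpoint nor an inner point of a path realizing $\mathcal A$, and the same holds for $v$.
Thus
\[
D_uD_vF_p(\omega)=F_p(\omega+u+v)-F_p(\omega).
\]
By the Mecke formula, the remote centres therefore contribute to $-\partial_\eps\tau$ the amount
\[
\lambda^{-2}\,\sE\sum_{c\text{ remote}}\cR_c\sum_{u\ne v\in\omega}\chi_c(\omega-u-v,u,v)\,
\1[\omega\in\mathcal A,\ \omega-u-v\notin\mathcal A],
\]
where $\omega$ is $\Phi_\lambda$ with its retention marks. If $c\in K$ and $\mathcal H_K$ occurs, the inner sum
is at least $2^{-n_0}$. Also $\cR_c\ge2\cR/3$. Consequently
\[
-\partial_\eps\tau\ge C_4^{-1}\sum_{K\text{ remote}}\sP(\mathcal H_K,\ \Xi\cap K\ne\emptyset)-C_4\tau .
\]
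Combining this with \eqref{e.dp} and \eqref{e.local} gives
$\partial_p\tau+C_5\,\partial_\eps\tau\le C_6\tau$.

\emph{Step 4: conclusion.} Choose $a\in(0,1/4]$ with $\eps_1:=2aC_5\le\eps_0$. Integrating along the segment
from $(1/2-a,0)$ to $(1/2+a,\eps_1)$ gives
\[
\tau(1/2+a,\eps_1)\le e^{2aC_6}\,\tau(1/2-a,0).
\]
Let $\Lambda\uparrow\mR^d$ and sum over $z\in d^{-1/2}\mZ^d$. The right side has a finite sum, because
$\Phi^{1/2-a,0}$ is Poisson of intensity $(1-2a)\lambda_c$ and each point lies in a bounded number of the balls
$B_z(1)$. These balls cover $\mR^d$. So in $\Phi=\Phi^{1/2+a,\eps_1}$ the components meeting $B$ are almost surely
finite, and by stationarity $\Phi$ does not percolate. Its intensity is $(1+2a)\lambda_c$, whence
$t_c(\Phi)\ge(1+2a)\lambda_c\kappa_d>\lambda_c\kappa_d$.
\end{proof}

\begin{cor}\label{c.final}
There are absolute constants $c,C>0$ such that, for every $d\ge2$ and $\lambda>0$,
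\[
1+\frac cd\le\sup_\Phi\frac{r_c(\Phi)}{r_c(\Phi_\lambda)}\le1+\frac Cd .
\]
The supremum may be taken over the stationary sub-Poisson pp of intensity $\lambda$ on $\mR^d$, or over the
stationary weakly sub-Poisson ones.
\end{cor}

\begin{proof}
The ratio equals $(t_c(\Phi)/t_c(\Phi_\lambda))^{1/d}$. By Theorem~\ref{t.main} it is at most
$C^{1/d}\le1+C/d$. For large $d$, the lower bound follows from Proposition~\ref{p.NA} and
$t_c(\Phi_\lambda)\to1$. For the finitely many other $d$ it follows from Theorem~\ref{t.all}.
\end{proof}

\section{Concluding remarks}
The Poisson process is not extremal among sub-Poisson processes in any dimension $d\ge2$, but it is
extremal up to a bounded factor in the intensity. We have not determined the best factor. The constant
in Theorem~\ref{t.main} is effective but very large, while Proposition~\ref{p.NA} shows that it cannot be
replaced by anything below $1+1/e$, even in high dimension.

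Three further questions remain open here. We do not know whether the moment condition alone forces
$r_c<\infty$ in the plane; the proof of Lemma~\ref{l.renorm} needs the fluctuation exponent $3/2$ to be smaller
than the surface exponent $2$, and in the plane both exponents equal $1$. We do not know whether the void
condition alone gives a dimension-free bound. Finally, our results do not decide the conjecture of
\cite{BY11} for determinantal processes, nor for negatively associated processes in low dimension.

\appendix
\section{Auxiliary lemmas}

\begin{lem}\label{l.gap}
Let $\nu$ be the uniform law on a ball of radius $\sigma\sqrt d$ in $\mR^d$, or on a product of intervals of length at
most $\sigma$. Let $v:\mR^d\to[0,1]$ be $a$-Lipschitz with $\nu$-mean $m$. Then, for $\xi\in(0,1)$,
\[
\nu(|v-m|\le\xi)\ge\min\Bigl\{\frac14,\ \frac{\xi^3}{6a^2\sigma^2}\Bigr\}.
\]
\end{lem}

\begin{proof}
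In both cases $\nu$ satisfies the Poincar\'e inequality
$\operatorname{Var}_\nu\phi\le\sigma^2\int|\nabla\phi|^2d\nu$. For a product of intervals this follows by
tensorization. The uniform law on the unit ball is the projection of the uniform law on the sphere
$S^{d+1}$, whose spectral gap is $d+1$.

Let $q,q_+,q_-$ be the probabilities of $|v-m|\le\xi$, of $v>m+\xi$ and of $v<m-\xi$. We may assume $q\le1/4$ and,
by symmetry, $q_+\ge3/8$. Since $0=\int(v-m)\,d\nu\ge\xi q_+-\xi q-q_-$, we have $q_-\ge\xi/8$. Let $\phi$ be $v$
truncated to $[m-\xi,m+\xi]$. Then
\[
\tfrac3{16}\xi^3\le4\xi^2q_+q_-\le\operatorname{Var}_\nu\phi\le\sigma^2a^2q .\qedhere
\]
\end{proof}

\begin{lem}\label{l.net}
Let $d$ be large, $\eta=e^{-d/200}$ and $\lambda\ge1/\kappa_d$. Let $Q$ be a box and $N=\lambda|Q|$. There is a family
$\cG$ of at most $e^{\eta^3N}$ continuous functions $Q\to[0,1]$ such that, for every Borel set $E$, some $g\in\cG$
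satisfies $|g-T\1_E|\le\eta$ on $Q$.
\end{lem}

\begin{proof}
Let $q$ be the convolution kernel of $T$. The density $\1_B/\kappa_d$ is at most
$\kappa_d^{-1}e^{d(1-|x|^2)/2}$. This is $c_d$ times the centred Gaussian density with covariance $d^{-1}I$,
where $c_d=(2\pi e/d)^{d/2}/\kappa_d\sim\sqrt{\pi d}$. Since $\frac12\log(3/e)>1/25$,
\[
q\le c_d^3(6\pi/d)^{-d/2}=c_d^2(e/3)^{d/2}/\kappa_d\le\lambda\eta^8 .
\]
By \eqref{e.lip}, $q$ is $(\sqrt d/\kappa_d)$-Lipschitz.

Put $Q^+=Q^{(3)}$, so that $|Q^+|\le2|Q|$. Let $\Gamma\subset Q^+$ be an $e^{-d^2}$-net of $Q^+$ with at most $e^{d^4}$
points, and let $m=\lceil\eta^4N\rceil$. Let $\cG$ consist of the functions
\[
\min\Bigl\{1,\ \frac{|Q^+|}m\sum_{i=1}^kq(\cdot-y_i)\Bigr\},\qquad 0\le k\le m,\quad y_i\in\Gamma .
\]
There are at most $(e^{d^4}+1)^m\le e^{\eta^3N}$ of them.

On $Q$, the function $T\1_E$ depends only on $E\cap Q^+$, so assume $E\subset Q^+$. Take $Y_1,\dots,Y_m$ independent
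and uniform on $Q^+$, and put
\[
\psi(x)=\frac{|Q^+|}m\sum_{i=1}^m\1_E(Y_i)\,q(x-Y_i).
\]
For each $x$ this is a sum of independent terms in $[0,2\eta^4]$, with mean $T\1_E(x)\le1$. By Bernstein's
inequality it deviates from its mean by more than $\eta/2$ with probability at most $2e^{-c\eta^{-2}}$, where
$c>0$ is absolute. So for some choice of the $Y_i$ no such deviation occurs at any $x\in\Gamma$. Moving $x$, or all
the $Y_i$ that lie in $E$, by at most $e^{-d^2}$ changes $\psi(x)$ and $T\1_E(x)$ by at most
$e^{-d^2+O(d\log d)}=o(\eta)$. Rounding those $Y_i$ to $\Gamma$ and truncating at $1$ gives the required $g$.
\end{proof}

The last lemma is due to Ambartzumian and Sukiasian \cite{AS} in the translation invariant case. The general
case is stated without proof in \cite[Section~3]{KLS}, so we include one.

\begin{lem}\label{l.exist}
Let $\Lambda$ be a bounded Borel set, and let $g:\Lambda^2\to[0,1]$ be symmetric and measurable, with
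$\lambda\int_\Lambda(1-g(x,y))\,dy\le1/e$ for all $x$. Then there is a pp on $\Lambda$, unique in law, with joint
intensities \eqref{e.product}.
\end{lem}

\begin{proof}
Write $g_x=g(x,\cdot)$. For measurable $a:\Lambda\to[0,1]$ put
\[
Z(a)=\sum_{n\ge0}\frac{(-\lambda)^n}{n!}\int_{\Lambda^n}\prod_ia(x_i)\prod_{i<j}g(x_i,x_j)\,dx .
\]
By inclusion--exclusion, the Janossy densities of the pp must be
$\rho^{(n)}(x_1,\dots,x_n)\,Z(g_{x_1}\cdots g_{x_n})$. All series converge absolutely, so these functions have
total mass one and the prescribed joint intensities. It remains to show $Z\ge0$.

Consider the set of $s\in[0,1)$ such that $Z(a)>0$ and $Z(ag_x)\le eZ(a)$ for all $a\le s$ and all $x$. It contains
$0$. Let $s$ belong to it. Along a segment $a_u=a_0+u\dot a$ of functions with values in $[0,s]$ and $\dot a\ge0$,
\[
\frac d{du}\log Z(a_u)=-\lambda\int\dot a(y)\frac{Z(a_ug_y)}{Z(a_u)}\,dy\ge-e\lambda\int\dot a .
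\]
Integrating from $0$ to $a$, and from $ag_x$ to $a$, gives the stronger bounds $Z(a)\ge e^{-e\lambda|\Lambda|}$ and
$Z(ag_x)\le e^sZ(a)$. As $Z$ is Lipschitz for the supremum norm, the set of such $s$ is both open and closed in
$[0,1)$. It is therefore all of $[0,1)$, and $Z\ge0$ by continuity.
\end{proof}

\end{document}
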